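\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmin}{r_{\min}}
\DeclareMathOperator{\dist}{dist}

\title{The number of vertices needed to generate the attractor of a directed graph IFS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For almost every directed graph iterated function system (IFS) on $\R^d$ with similarity dimension less than $d$, we find the least number of vertices in any directed graph IFS which generates its attractor $F_u$. It is the size of the smallest set of vertices that contains $u$ and meets every cycle. No separation condition is imposed on either system, and the bound $d$ cannot be raised. In particular $F_u$ is almost never a standard IFS attractor unless every cycle passes through $u$, and for every $n$ there are $n$-vertex attractors that cannot be generated with fewer vertices.
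\end{abstract}

\section{Introduction}

How many vertices does a directed graph IFS need in order to produce a given set? Boore and Falconer \cite{BF} showed that one is not always enough. They found a class of $2$-vertex IFSs on $\R$ with attractors that are not generated by any standard ($1$-vertex) IFS, even an overlapping one. They also suggested that this should be typical, and that further new sets should appear each time the number of vertices is increased. We prove both of these statements, for similarity dimension less than the dimension of the space, by computing the number of vertices exactly.

Write $\nu(K)$ for the least number of vertices in a directed graph IFS of similarities that has $K$ as one of its attractors. For a vertex $u$ of a strongly connected graph, let $\tau_u$ be the least size of a set of vertices which contains $u$ and meets every cycle. Our main result, Theorem \ref{main}, is that
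\begin{equation}\label{formula}
\nu(F_u)=\tau_u\qquad\text{for every vertex }u
\end{equation}
for almost every IFS on $\R^d$ that is based on this graph and has similarity dimension $s<d$. On the line we may prescribe all the contraction ratios, and then \eqref{formula} holds for almost all translations if $s<1$, while if $s>1$ the attractors are intervals for an open set of translations, see Theorem \ref{line}.

The closest earlier results concern systems on $\R$ with a convex separation condition, and decide only whether $\nu(F_u)=1$. Boore \cite{Bo} removed the arithmetic and Hausdorff measure hypotheses of \cite{BF} for non-reflecting similarities, and treated general graphs under conditions that include inequalities between gap lengths. Falconer, Hu and Zhang \cite{FHZ} proved that if some cycle misses $u$ then $\nu(F_u)>1$ for \emph{some} IFS based on the graph. They also proved that, for almost all such systems with the convex open set condition, $F_u$ is not generated by a standard IFS \emph{which itself satisfies that condition}. Formula \eqref{formula} needs neither separation hypothesis, holds in every dimension, and distinguishes all numbers of vertices.

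Gap lengths, which are the main tool of those papers, are not used here. In Section \ref{three} we show that almost every attractor with $s<d$ has positive Minkowski content, without assuming transversality. This takes over the role played by exact Hausdorff measure in \cite{BF}. In Section \ref{four} we deduce that a similarity which maps one attractor into another must match up eventually periodic points. This gives polynomial relations between the parameters, and in Section \ref{five} we show that for algebraically independent parameters these relations identify vertices of the graph. Section \ref{six} contains the main theorems and some examples.

\section{Notation and background theory}\label{two}

Let $(V,E,i,t)$ be a finite directed graph, with loops and multiple edges allowed, where $i$ and $t$ give initial and terminal vertices. We assume that it is strongly connected and that the set $E_v$ of edges leaving $v$ has at least two elements for each $v$. A \emph{directed graph IFS} on $\R^d$ assigns to each edge a similarity
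\[
S_e(x)=r_eO_ex+b_e,\qquad 0<r_e<1,\quad O_e\in O(d),\quad b_e\in\R^d .
\]
Its \emph{attractors} are the unique non-empty compact sets with $F_v=\bigcup_{e\in E_v}S_e(F_{t(e)})$, see \cite{MW}. The \emph{strong separation condition} (SSC) holds if these unions are disjoint. In the definition of $\nu(K)$ we allow any finite graph with at least one edge leaving each vertex, strongly connected or not, and any contracting similarities of $\R^d$.

For a finite path $\be=e_1\cdots e_k$, possibly empty, put $|\be|=k$ and $S_\be=S_{e_1}\circ\cdots\circ S_{e_k}$. Write $r_\be O_\be$ for the linear part of $S_\be$, and $F_\be=S_\be(F_{t(\be)})$. A \emph{cycle at $v$} is a non-empty path from $v$ to $v$. Let $\Sigma_v$ be the space of infinite paths from $v$, let $[\be]$ be the cylinder of those with prefix $\be$, and let $\pi:\Sigma_v\to F_v$ be the coding map. We call $\omega$ an \emph{address} of $\pi\omega$. The longest common prefix of $\omega\neq\omega'$ is $\omega\wedge\omega'$, and $t(\omega\wedge\omega')$ is their \emph{branching vertex}.

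Let $A(x)$ be the matrix whose $vw$th entry is the sum of $r_e^x$ over the edges from $v$ to $w$. The \emph{similarity dimension} is the number $s>0$ for which $A(s)$ has spectral radius $1$. If $(h_v)$ is a positive eigenvector of $A(s)$, then
\[
\PP_v[\be]=h_v^{-1}r_\be^sh_{t(\be)}
\]
defines a Markov measure on $\Sigma_v$. Its image under $\pi$ is denoted by $\mu_v$ and has support $F_v$.

For $0<\delta\leq1$ let $\Lambda_v(\delta)$ consist of the paths from $v$ stopped as soon as $r_\be\leq\delta$. For these paths $r_\be>\rmin\delta$, where $\rmin=\min_er_e$. Let $N(K,\delta)$ be the least number of balls of radius $\delta$ that cover $K$. We use $\lesssim$ and $\asymp$ for inequality and equality up to constant factors, which may depend on the system. For $x\in F_v$,
\begin{equation}\label{basic}
N(F_v,\delta)\lesssim\#\Lambda_v(\delta)\asymp\delta^{-s},\qquad
\mu_v(B(x,\delta))\gtrsim\delta^s,\qquad
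\sum_{\delta/2<r_\be\leq\delta}\PP_v[\be]\lesssim1 .
\end{equation}
We say that the system has \emph{positive content} if $\limsup_{\delta\to0}\delta^sN(F_v,\delta)>0$ for one, and hence every, vertex $v$. This is so under the SSC or the open set condition, since then $\mathcal H^s(F_v)>0$, see \cite{MW}.

The system is \emph{irreducible} if, for each $v$, the only subspaces invariant under $O_\bc$ for all cycles $\bc$ at $v$ are $\{0\}$ and $\R^d$. This is automatic when $d=1$.

\begin{lem}\label{irr}
\textup{(a)} The system is irreducible for Haar almost all $(O_e)_{e\in E}$.

\textup{(b)} If it is irreducible, there are $c>0$ and a finite set of cycles $\bc$ at $v$ such that, for each unit vector $p$, some $d$ of the vectors $O_\bc^{-1}p$ have determinant at least $c$ in modulus.
\end{lem}

\begin{proof}
(a) Take a directed spanning tree with root $v$. Let $\Bf_w$ be the path in the tree from $v$ to $w$, and let $\bg_w$ be any path back. The group generated by the $O_\bc$ contains
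\[
O_{\Bf_{i(e)}e\bg_{t(e)}}O_{\Bf_{t(e)}\bg_{t(e)}}^{-1}=O_{\Bf_{i(e)}}O_eO_{\Bf_{t(e)}}^{-1}.
\]
At least two edges $e$ lie outside the tree, and they give independent Haar distributed matrices. Almost surely the first has distinct complex eigenvalues, so has finitely many invariant subspaces, and the second preserves none of the non-trivial ones.

(b) The span of all the $O_\bc^{-1}p$ is invariant, so it is $\R^d$. Now use the compactness of the sphere.
\end{proof}

We will use the following standard inequalities.

\begin{itemize}
\item \emph{Han's inequality} \cite{CT}. For a discrete random vector with $d$ coordinates, the entropies of the $d$ vectors obtained by deleting one coordinate add up to at least $d-1$ times the entropy of the whole vector. The \emph{Loomis--Whitney inequality} is the same statement for the logarithms of the sizes of a finite set and its projections.
\item \emph{Azuma's inequality}. If $0\leq X_j\leq M$ is an adapted sequence with conditional means at least $m$, then $X_1+\dots+X_n<(m-\eps)n$ has probability at most $\exp(-\eps^2n/2M^2)$. The corresponding statement holds for the upper tail.
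\item \emph{Van der Corput's inequality} \cite{SW}. If a real polynomial $P$ of degree at most $k$ has oscillation at least $L$ on $[0,1]$, then $|\int_0^1e^{iP}|\leq C_kL^{-1/k}$.
\item If a finite measure $m$ gives mass at most $M$ to every translate of a rectangular box with sides $\ell_1,\dots,\ell_d$ then, by Plancherel's theorem and in the coordinates of the box,
\begin{equation}\label{box}
\int_{|\xi_j|\leq1/\ell_j\text{ for all }j}|\widehat m(\xi)|^2\,d\xi\lesssim\frac{M\,m(\R^d)}{\ell_1\cdots\ell_d}.
\end{equation}
\end{itemize}

\section{Positive content for almost all parameters}\label{three}

The aim of this section is to prove Theorems \ref{content1} and \ref{contentd}. For standard IFSs, Peres, Simon and Solomyak \cite{PSS} proved the related property of positive packing measure for almost all members of transversal families. Hochman \cite{H1,H2} obtained the almost sure dimension without first order transversality, but we need more than the value of the dimension.

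Let $\theta$ be the supremum of the numbers $x\geq0$ such that, for every $v$,
\[
\mu_v\{y:\mu_v(B(y,\eta))\leq\eta^x\}\to1\qquad\text{as }\eta\to0 .
\]
By \eqref{basic}, $\theta\leq s$. We say that \emph{property $Q(q)$} holds if there is $c>0$ such that, for all $v$ and all small $\delta$, there is a set $\Omega_v(\delta)\subset\Sigma_v$ of measure at least $1-\delta^c$ with
\[
(\PP_v\times\PP_v)\bigl\{(\omega,\omega')\in\Omega_v(\delta)^2:\ \omega_1\neq\omega_1',\ |\pi\omega-\pi\omega'|\leq\delta\bigr\}\leq\delta^q .
\]

\begin{lem}\label{Q}
If $Q(q)$ holds for some $q>\theta$ then the system has positive content.
\end{lem}

\begin{proof}
Decreasing $q$ slightly, we may assume $q\neq s$. Put $x=\min\{s,q\}$ and fix a large number $K$. Let $\Omega$ be the set of $\omega\in\Sigma_v$ such that $\omega''\in\Omega_{t(\be)}(\delta/r_\be)$ whenever $\omega=\be\omega''$ with $r_\be>K\delta$. Summing over dyadic ranges of $r_\be$ and using \eqref{basic} gives $\PP_v(\Sigma_v\setminus\Omega)\lesssim K^{-c}$.

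Classify pairs by $\be=\omega\wedge\omega'$. The pairs in $\Omega^2$ with $|\pi\omega-\pi\omega'|\leq\delta$ have measure
\[
\lesssim(K\delta)^s+\sum_{r_\be>K\delta}\PP_v[\be]^2(\delta/r_\be)^q\leq C_K\delta^x .
\]
So the image $m$ of $\PP_v|_\Omega$ satisfies $\sum_Im(I)^2\lesssim C_K\delta^x$, where $I$ runs over a grid of cubes of diameter $\delta$.

The set where $\mu_v(B(y,\delta))>\delta^{x-\eps}$ meets $O(\delta^{\eps-x})$ of these cubes. By the Cauchy--Schwarz inequality its $m$-measure tends to $0$, so its $\mu_v$-measure is $O(K^{-c})+o(1)$. As $K$ and $\eps$ are arbitrary, $\theta\geq x$. Since $q>\theta$ this forces $x=s$. Finally, $m$ has mass at least $\frac12$ for large $K$, so the Cauchy--Schwarz inequality shows that $F_v$ meets $\gtrsim\delta^{-s}$ cubes.
\end{proof}

We deal first with the line. When the $r_e$ and $O_e$ are fixed, $D_{\omega\omega'}(b)=\pi\omega-\pi\omega'$ is a linear form in $b=(b_e)_{e\in E}$.

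\begin{lem}\label{forms}
Let $d=1$ and $s<1$. For distinct $\omega,\omega'\in\Sigma_v$ we have $\|D_{\omega\omega'}\|\asymp r_{\omega\wedge\omega'}$. Two pairs whose forms are proportional have the same branching vertex.
\end{lem}

\begin{proof}
The upper bound is clear. As $A(1)$ has spectral radius less than $1$, there are $\ell_w>0$ with $\sum_{e\in E_w}r_e\ell_{t(e)}<\ell_w$. Given any orderings of the sets $E_w$, we can therefore choose $b$ so that the intervals $S_e[0,\ell_{t(e)}]$, $e\in E_w$, lie disjointly in $[0,\ell_w]$ in the given order. For such $b$ we have $|D_{\omega\omega'}(b)|\gtrsim r_{\omega\wedge\omega'}$, which gives the lower bound.

The sign of $D_{\omega\omega'}(b)$ is determined by $O_{\omega\wedge\omega'}$ and the order of the two edges that follow $\omega\wedge\omega'$. Reversing the order at one vertex $w$ thus changes the signs of precisely those forms whose branching vertex is $w$. Proportional forms must change sign together.
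\end{proof}

\begin{thm}\label{content1}
Let $d=1$ and fix $r_e,O_e$ with $s<1$. Then the system has positive content for Lebesgue almost all $b$.
\end{thm}

\begin{proof}
This is the usual transversality argument. If $\omega_1\neq\omega_1'$ then, by Lemma \ref{forms}, the set of $b$ in a fixed ball with $|D_{\omega\omega'}(b)|\leq\delta$ has measure $O(\delta)$. Fix $q\in(s,1)$. By Fubini's theorem and the Borel--Cantelli lemma along $\delta=2^{-j}$, property $Q(q)$ holds for almost all $b$, with $\Omega_v(\delta)=\Sigma_v$. Apply Lemma \ref{Q}.
\end{proof}

For $d\geq2$ we do not have transversality throughout the range $s<d$. However, Lemma \ref{Q} asks only for an exponent slightly larger than $\theta$, and this can be gained by moving two pieces of the attractor past each other along a curve. We first show that $\mu_v$ does not concentrate near lines. The second half of the proof is a form of the local entropy averages of Hochman and Shmerkin \cite{HS}.

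\begin{lem}\label{tubes}
Suppose that the system is irreducible and $\theta<d$. There is $c_1\in(0,1]$ with the following property. For all small $\eta$, all $v$ and all unit vectors $p$, there is a set $\Gamma_v(p,\eta)\subset\Sigma_v$ of measure at least $1-\eta^{c_1}$ such that
\[
\PP_v\bigl(\Gamma_v(p,\eta)\cap\pi^{-1}Z\bigr)\leq\eta^{\theta-1+c_1}
\]
whenever $Z$ is the $\eta$-neighbourhood of a line parallel to $p$.
\end{lem}

\begin{proof}
If $d=1$ take $c_1=1-\theta$. Let $d\geq2$ and put $L=\log(1/\eta)$. Write $H_v(\eta)$ for the entropy of $\mu_v$ with respect to a grid of side $\eta$, and $H_v(p,\eta)$ for that of its projection onto $p^\perp$. The definition of $\theta$ gives $H_v(\eta)\geq(\theta-o(1))L$, so
\[
H_v(p,\eta)\geq(\theta-1-o(1))L
\]
uniformly in $p$. Apply Han's inequality in the basis provided by Lemma \ref{irr}(b). For each $p$, one of the finitely many cycles $\bc$ in that lemma satisfies
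\[
H_v(O_\bc^{-1}p,\eta)\geq(\theta-\theta/d-o(1))L .
\]
By the concavity of entropy, $H_v(p,\eta)\geq\sum_{|\be|=|\bc|}\PP_v[\be]H_{t(\be)}(O_\be^{-1}p,\eta)-O(1)$. Since $\theta/d<1$, there is $c>0$ such that, for all small $\eta$ and all $v,p$,
\begin{equation}\label{ent}
H_v(p,\eta)\geq(\theta-1+4c)\log(1/\eta).
\end{equation}

Fix a small $\eta_0$. To each $\be\in\Lambda_v(\eta_0^j)$ assign a cube $I(\be)$, from the grid of side $\eta_0^j$ in $p^\perp$, which meets the projection of $F_\be$. Let $\be_j$ be the prefix of $\omega$ in $\Lambda_v(\eta_0^j)$. Let $w_j(\omega)$ be the conditional probability, given $\be_{j-1}$, that the cube assigned at level $j$ is $I(\be_j)$. There is a constant $C$, independent of $\eta_0$, such that for each cube $I$ of level $j$
\begin{equation}\label{weighted}
\int_{I(\be_j)=I}\frac{d\PP_v}{w_1\cdots w_j}\leq C^j .
\end{equation}
This follows by induction. Indeed, given $\be_{j-1}$, the conditional mean of $1_{\{I(\be_j)=I\}}/w_j$ is at most $1$, and it vanishes unless $I(\be_{j-1})$ is one of at most $C$ cubes near $I$.

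The variables $-\log w_j$ lie between $0$ and $O(\log(1/\eta_0))$. Given $\be_{j-1}=\be$, the conditional mean of $-\log w_j$ is $H_{t(\be)}(O_\be^{-1}p,\eta_0)+O(1)$, which by \eqref{ent} is at least $(\theta-1+3c)\log(1/\eta_0)$. By Azuma's inequality the set
\[
\Gamma=\bigl\{w_1\cdots w_j\leq\eta_0^{j(\theta-1+2c)}\bigr\}
\]
has measure at least $1-e^{-c'j}$, with $c'>0$ independent of $j,v,p$. We may assume that $C\leq\eta_0^{-c}$, and then \eqref{weighted} gives $\PP_v(\Gamma\cap\{I(\be_j)=I\})\leq\eta_0^{j(\theta-1+c)}$. Take the largest $j$ with $\eta_0^j\geq\eta$. Only $O(1)$ cubes $I(\be_j)$ occur for $\omega\in\pi^{-1}Z$, so $\Gamma_v(p,\eta)=\Gamma$ has the required properties if $c_1$ is small.
\end{proof}

By the definition of $\theta$ we can also choose sets $\Gamma_v(\eta)$, with $\PP_v(\Gamma_v(\eta))\to1$ as $\eta\to0$, such that the image $m_v$ of $\PP_v|_{\Gamma_v(\eta)}$ satisfies
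\begin{equation}\label{frost}
m_v(B(y,\eta))\leq\eta^{\theta-o(1)}\qquad\text{uniformly in }y .
\end{equation}
Specifically, take the union of those cylinders $[\be]$, $\be\in\Lambda_v(\eta/\rmin)$, which contain an $\omega$ with $\mu_v(B(\pi\omega,C\eta))\leq\eta^{\theta-o(1)}$. Here $C$ is a large constant and the $o(1)$ term tends to zero sufficiently slowly.

\begin{lem}\label{curve}
Suppose that the system is irreducible and $\theta<d$, and let $k\in\mathbb N$. There is $c_2\in(0,1)$ such that, for any fixed $C$ and all small $\eta$,
\[
\int_0^1(m_v\times m_w)\bigl\{(y,y'):|\Psi(x)+Ay-A'y'|\leq C\eta\bigr\}\,dx\leq\eta^{\theta+c_2}.
\]
This holds uniformly over all vertices $v,w$, all linear similarities $A,A'$ with ratios in $[\rmin,1]$, and all polynomials $\Psi:[0,1]\to\R^d$ of degree at most $k$ whose image has diameter at least $\frac12$.
\end{lem}

\begin{proof}
Majorise the indicator of $B(0,C)$ by a Schwartz function whose Fourier transform is supported in the unit ball. The integral is then at most a constant times
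\[
\eta^d\int_{|\xi|\leq1/\eta}|\widehat m_v(A^T\xi)|\,|\widehat m_w(A'^T\xi)|\,\Bigl|\int_0^1e^{i\xi\cdot\Psi(x)}dx\Bigr|\,d\xi .
\]
Let $p$ be the direction of a chord of $\Psi$ of length at least $\frac12$. By van der Corput's inequality the inner integral is $\lesssim\min\{1,|\xi\cdot p|^{-1/k}\}$. After the Cauchy--Schwarz inequality and a change of variable, it is enough to bound
\[
\eta^d\int_{|\xi|\leq1/\eta}|\widehat m_v(\xi)|^2\min\{1,|\xi\cdot p|^{-1/k}\}\,d\xi
\]
uniformly over vertices $v$ and unit vectors $p$.

By \eqref{box} and \eqref{frost}, the region $|\xi\cdot p|>\eta^{-c_1/2}$ contributes at most $\eta^{\theta+c_1/2k-o(1)}$. On the remaining slab write $m_v=m'+m''$, where $m'$ comes from the paths in $\Gamma_v(p,\eta)$. The mass of $m''$ is at most $\eta^{c_1}$, so by \eqref{box} and \eqref{frost} it contributes at most $\eta^{\theta+c_1-o(1)}$. For $m'$ use \eqref{box} with a box of side $\eta^{c_1/2}$ in the direction $p$ and side $\eta$ in the other directions. By Lemma \ref{tubes} the contribution is
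\[
\lesssim\eta^d\,\frac{\eta^{\theta-1+c_1}}{\eta^{c_1/2}\eta^{d-1}}=\eta^{\theta+c_1/2}.
\]
So we may take $c_2=c_1/3k$.
\end{proof}

Now fix irreducible $O_e$, distinct vectors $b_e$, and numbers $a_e\in(0,1)$. For $z>0$ consider the system with ratios $a_e^z$, and write $S_\be^z$, $\pi_z$, $s(z)$ and $\theta(z)$ accordingly. The measures $\PP_v$ do not depend on $z$.

\begin{lem}\label{local}
If $s(z_0)<d$, there are $q>\theta(z_0)$ and an open interval $U\ni z_0$ such that $Q(q)$ holds for almost all $z\in U$.
\end{lem}

\begin{proof}
Rescaling $z$, we may assume that $z_0=1$. The symbols $r_\be$, $\Lambda_v$, $\Gamma_v(\eta)$, $m_v$ and $\theta$ will refer to $z=1$.

\medskip
\noindent(a) \emph{Sublevel sets.}
For non-empty paths $\be,\be'$ from $v$ with different first edges, put $\Delta_{\be\be'}(z)=S^z_\be(0)-S^z_{\be'}(0)$. The functions $S_\be^z(0)$ are holomorphic in $\operatorname{Re}z>0$ and locally bounded, uniformly in $\be$. As $z\to+\infty$ they tend to $b_{e_1}$, again uniformly. So the closure of the family $\{\Delta_{\be\be'}\}$ is compact and does not contain $0$.

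It follows that each $\Delta_{\be\be'}$ has a coordinate with a uniformly bounded number of zeros $z_j$ near $[\frac12,2]$, and with modulus $\gtrsim\prod_j|z-z_j|$ on that interval. Hence there is $c_3>0$ such that
\begin{equation}\label{sub}
\bigl|\{z\in[\tfrac12,2]:|\Delta_{\be\be'}(z)|\leq\eps\}\bigr|\lesssim\eps^{c_3}.
\end{equation}
Estimates of this kind are also used in \cite{H1}.

Fix $k$ with $c_3(k+1)>4$, take $c_2$ from Lemma \ref{curve}, and put $c=c_2/5$. Let $B$ bound all $|S_\be^z(0)|$ for $z\in[\frac12,2]$, and put $K=2B+2$. Finally fix a sufficiently small $\eta$. In part (b), implied constants do not depend on $\eta$ or $n$.

\medskip
\noindent(b) \emph{A recursion for close pairs.}
A step from $\be\in\Lambda_v(\eta^n)$ to $\be\Bf\in\Lambda_v(\eta^{n+1})$ is \emph{good} if $[\Bf]\subset\Gamma_{t(\be)}(\eta)$, and \emph{bad} otherwise. In the second case $[\Bf]$ is disjoint from $\Gamma_{t(\be)}(\eta)$, so the conditional probability of a bad step tends to $0$ with $\eta$. Put $W(\be)=\eta^{(d+1)j}$, where $j$ is the number of bad steps in $\be$.

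Call $\be,\be'\in\Lambda_v(\eta^n)$ \emph{close at $z$} if their first edges differ and $|\Delta_{\be\be'}(z)|<K\eta^{nz}$. Let
\[
M_n(z)=\sum_{\be,\be'\text{ close at }z}\PP_v[\be]\,\PP_v[\be']\,W(\be)W(\be').
\]
By \eqref{sub}, a given pair is close on a subset of $[\frac12,2]$ of measure at most $\ell_n=C\eta^{c_3n/2}$. Put
\[
U_n=\Bigl\{z:|z-1|\leq\tfrac12\eta^2+\sum_{j\geq n}\ell_j\Bigr\}.
\]
We consider only $n$ so large that $|z-1|\leq\eta^2$ on $U_n$. We claim that, for large $n$,
\begin{equation}\label{rec}
\int_{U_{n+1}}M_{n+1}\leq2\eta^{\theta+c_2}\int_{U_n}M_n .
\end{equation}

Fix $\be,\be'\in\Lambda_v(\eta^n)$ with different first edges, and put $\Phi(z)=\eta^{-nz}\Delta_{\be\be'}(z)$. The extensions $\be\Bf,\be'\Bf'\in\Lambda_v(\eta^{n+1})$ are close at $z$ precisely when
\begin{equation}\label{child}
\bigl|\Phi(z)+(r_\be\eta^{-n})^zO_\be S^z_\Bf(0)-(r_{\be'}\eta^{-n})^zO_{\be'}S^z_{\Bf'}(0)\bigr|<K\eta^z .
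\end{equation}
For $z\in U_{n+1}$ this implies $|\Phi(z)|\leq K-1$. Let $J$ be a component of $\{z\in(\frac12,2):|\Phi(z)|<K\}$ which contains such a point. Then $|J|\leq\ell_n$, so $J\subset U_n$. Also $|\Phi|=K$ at the ends of $J$, so $\Phi(J)$ has diameter at least $1$.

On the disc $|z-1|<\frac34$ we have $|\Phi|\lesssim\eta^{-2n}$. Thus $\Phi$ differs on $J$ from a Taylor polynomial of degree $k$ by $O(\eta^{-2n}\ell_n^{k+1})$, which is less than $\eta$ for large $n$. After an affine change of variable from $z\in J$ to $x\in[0,1]$, this polynomial is an admissible $\Psi$ in Lemma \ref{curve}.

For $z\in J$ and $\omega\in[\Bf]$ we have $S_\Bf^z(0)=\pi_1\omega+O(\eta)$, and also $\eta^z\leq2\eta$ and $(r_\be\eta^{-n})^z=r_\be\eta^{-n}+O(\eta)$. So \eqref{child} implies
\[
|\Psi(x)+A\pi_1\omega-A'\pi_1\omega'|\lesssim\eta\qquad\text{for all }\omega\in[\Bf],\ \omega'\in[\Bf'],
\]
where $A=\eta^{-n}r_\be O_\be$ and $A'=\eta^{-n}r_{\be'}O_{\be'}$. By Lemma \ref{curve}, the extensions by two good steps contribute to $\int_JM_{n+1}$ at most
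\[
\eta^{\theta+c_2}|J|\,\PP_v[\be]\,\PP_v[\be']\,W(\be)W(\be').
\]
The other extensions together satisfy the same bound, because their weights contain an extra factor $\eta^{d+1}$. Summing over $J$, $\be$ and $\be'$ proves \eqref{rec}.

\medskip
\noindent(c) \emph{Removing the weights.}
Let $U=\{z:|z-1|<\frac12\eta^2\}$. We may assume $2\eta^c\leq1$, so by \eqref{rec} the series $\sum_n\eta^{-n(\theta+3c)}\int_UM_n$ converges. Hence, for almost all $z\in U$, we have $M_n(z)\leq\eta^{n(\theta+3c)}$ for all large $n$.

Let $\Omega^n$ be the union of the cylinders $[\be]$, $\be\in\Lambda_v(\eta^n)$, with $W(\be)\geq\eta^{cn/2}$. We may assume that bad steps have conditional probability at most $c/(4d+4)$. Then by Azuma's inequality $\PP_v(\Sigma_v\setminus\Omega^n)$ is exponentially small in $n$.

If $\omega_1\neq\omega_1'$ and $|\pi_z\omega-\pi_z\omega'|\leq\eta^{nz}$, then the prefixes of $\omega,\omega'$ in $\Lambda_v(\eta^n)$ are close at $z$. Such pairs in $\Omega^n\times\Omega^n$ therefore have measure at most $\eta^{-cn}M_n(z)\leq\eta^{n(\theta+2c)}$. Put $q=\theta+c$, so that $qz<\theta+2c$ on $U$ if $\eta$ is small. We obtain $Q(q)$ by taking $\Omega_v(\delta)=\Omega^n$, where $n$ is the largest integer with $\eta^{nz}\geq\delta$.
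\end{proof}

\begin{thm}\label{contentd}
Fix irreducible $(O_e)_{e\in E}$. Then the system has positive content for Lebesgue almost all $(r_e,b_e)_{e\in E}$ with $s<d$.
\end{thm}

\begin{proof}
Consider one of the families above. For each rational $q$ and each interval $U$ with rational endpoints such that $Q(q)$ holds almost everywhere in $U$, discard the points of $U$ at which it fails. This removes a null set. Since $Q(q)$ weakens as $q$ decreases, Lemma \ref{local} shows that every remaining $z$ with $s(z)<d$ satisfies $Q(q)$ for some $q>\theta(z)$. By Lemma \ref{Q} it has positive content.

The curves $z\mapsto(a_e^z)_{e\in E}$ are the rays from the origin in the coordinates $-\log r_e$, the $b_e$ are distinct for almost all $b$, and positive content is a Borel condition. The result follows from Fubini's theorem.
\end{proof}

\section{Similar copies of one attractor inside another}\label{four}

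We call a system \emph{regular} if it satisfies the SSC, or if it is irreducible and has positive content and $s<d$. Throughout this section the system is regular. Our aim is Lemma \ref{copies}. For standard IFSs with the SSC, results corresponding to Lemmas \ref{finite} and \ref{copies}(a) are due to Elekes, Keleti and M\'ath\'e \cite{EKM}, and we follow their idea of magnifying near a typical point. The next lemma is our substitute for separation.

A point $x\in F_v$ is \emph{$(\kappa,\delta)$-isolated} if $B(x,\kappa\delta)$ meets $F_\be$ for only one $\be\in\Lambda_v(\delta)$.

\begin{lem}\label{isolated}
For each $\eps>0$ there is $\kappa>0$ such that, for all $v$ and all $\delta\in(0,1)$, the $(\kappa,\delta)$-isolated points have $\mu_v$-measure at least $1-\eps$. In particular, $\mu_v$-almost every point has a unique address.
\end{lem}

\begin{proof}
Let $\PP$ be the stationary Markov measure on two-sided paths $(\omega_j)_{j\in\mathbb Z}$ with the transition probabilities of the $\PP_v$. It is ergodic for the shift $\sigma$, and the law of $\omega_1\omega_2\cdots$ is a combination of the $\PP_v$ with positive weights. Let $D(\omega)$ be the distance from $\pi(\omega_1\omega_2\cdots)$ to the union of the sets $F_f$ with $f\in E_{i(\omega_1)}\setminus\{\omega_1\}$. For $k\geq1$ put
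\[
D_k(\omega)=\frac{D(\sigma^{-k}\omega)}{r_{\omega_{-k+1}}\cdots r_{\omega_0}} .
\]
Let $\be=\omega_1\cdots\omega_n$ be the prefix in $\Lambda_v(\delta)$, where $v=i(\omega_1)$ and $n=n(\omega,\delta)$. For $1\leq k\leq n$, the number $r_\be D_k(\sigma^n\omega)$ is the distance from $\pi(\omega_1\omega_2\cdots)$ to the nearest $F_\Bf$ for which $\Bf\in\Lambda_v(\delta)$ branches from $\be$ after exactly $n-k$ edges. For any event $Y$, stationarity gives
\begin{equation}\label{stop}
\PP\{\sigma^{n(\omega,\delta)}\omega\in Y\}\leq\sum_{j\geq1}\PP\bigl(Y\cap\{\rmin\delta<r_{\omega_{-j+1}}\cdots r_{\omega_0}\leq\delta\}\bigr)\lesssim\PP(Y).
\end{equation}

Since $D_{k+1}(\sigma\omega)=D_k(\omega)/r_{\omega_1}$, the event $\liminf_kD_k=0$ is invariant. Suppose that it has probability $1$. Given $M$ and $\eps'>0$, choose $k$ so that, with probability at least $1-\eps'$, at least $M$ of $D_1,\dots,D_k$ are less than $1$. Let $Z$ be the set of points of $F_v$ that are within $\delta$ of $F_\Bf$ for at least $M$ paths $\Bf\in\Lambda_v(\delta)$. By \eqref{stop}, $\mu_v(F_v\setminus Z)\lesssim\eps'$ for all small $\delta$. So only $O(\eps'\delta^{-s})$ of the sets $F_\Bf$ miss $Z$. Each $F_\Bf$ is within $\delta$ of $O(1)$ points of a $\delta$-separated set, so $N(Z,\delta)\lesssim\delta^{-s}/M$. Hence $\delta^sN(F_v,\delta)\lesssim\eps'+1/M$ for all small $\delta$. As $\eps'$ and $M$ are arbitrary, this contradicts positive content.

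Therefore $\liminf_kD_k>0$ almost surely. Also $D>0$ almost surely, as otherwise ergodicity would give $D_k=0$ infinitely often. So $\inf_kD_k>0$ almost surely. By \eqref{stop}, the points that are not $(\kappa,\delta)$-isolated have measure $\lesssim\PP\{\inf_kD_k\leq\kappa/\rmin\}$, and this tends to $0$ with $\kappa$.

A point with two addresses is not $(\kappa,2^{-j})$-isolated for any $\kappa$ once $j$ is large, which gives the last statement.
\end{proof}

\begin{lem}\label{ac}
For each $\eps>0$ there is $c>0$ with the following property. If $Y\subset F_v$ is a Borel set with $\mu_v(Y)>\eps$, and $T$ is a similarity of ratio $\lambda$ with $T(Y)\subset F_u$, then $\mu_u(T(Y))\geq c\lambda^s$.
\end{lem}

\begin{proof}
We may assume that $Y$ is compact. Take $\kappa$ from Lemma \ref{isolated} for $\eps/2$. The $(\kappa,\delta)$-isolated points of $Y$ meet $\gtrsim\eps\delta^{-s}$ of the sets $F_\be$, $\be\in\Lambda_v(\delta)$. Choosing one such point in each gives a $\kappa\delta$-separated set. The balls of radius $\lambda\kappa\delta/3$ about the images of these points are disjoint, and by \eqref{basic} their total $\mu_u$-measure is $\gtrsim\eps\kappa^s\lambda^s$. Let $\delta\to0$.
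\end{proof}

\begin{lem}\label{finite}
For each $\lambda_0>0$, the similarities $T$ of ratio at least $\lambda_0$ with $T(F_v)\subset F_u$ have only finitely many different restrictions to $F_v$.
\end{lem}

\begin{proof}
These similarities form a compact set. If the lemma fails, there is a sequence $T_n\to T$ of them with $T_n\neq T$ on $F_v$. On $F_v$ write
\[
T^{-1}T_n(x)=x+\eps_nA_n(x),
\]
where $0<\eps_n\to0$ and $A_n$ is affine with $\max_{F_v}|A_n|=1$. After passing to a subsequence, the $A_n$ converge uniformly on $F_v$, and there is a path $\bg$ from $v$ such that $|A_n|\geq\frac12$ on $F_\bg$ for all $n$.

Let $Y_n=\{x\in F_v:T^{-1}T_n(x)\notin F_v\}$. Then $T_n(Y_n)$ lies in $F_u\setminus T(F_v)$, within distance $O(\eps_n)$ of the compact set $T(F_v)$. So $\mu_u(T_n(Y_n))\to0$, and Lemma \ref{ac} gives $\mu_v(Y_n)\to0$.

Take $\kappa$ from Lemma \ref{isolated} for $\eps=\frac12\PP_v[\bg]$. Fix $0<\zeta<\kappa\rmin/4$ and put $\delta_n=\eps_n/\zeta$. For large $n$, the cylinders from $\Lambda_v(\delta_n)$ which lie in $[\bg]$ and contain an address of a $(\kappa,\delta_n)$-isolated point have total measure at least $\eps$. So we can choose one of them, $[\be_n]$, in such a way that $\PP_v(\pi^{-1}Y_n\mid[\be_n])\to0$. Let $S_{\be_n}(x_n)$ be the isolated point. Passing to a subsequence, we may assume that $t(\be_n)=w$, that $x_n\to x\in F_w$, and that the maps
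\[
R_n(y)=S_{\be_n}^{-1}T^{-1}T_nS_{\be_n}(y)=y+\frac{\eps_n}{r_{\be_n}}O_{\be_n}^{-1}A_n(S_{\be_n}y)
\]
converge uniformly on $F_w$. The limit is a translation $y\mapsto y+p$ with $\zeta/2\leq|p|\leq\zeta/\rmin$.

We have $R_n(y)\in S_{\be_n}^{-1}(F_v)$ for all $y\in F_w$ outside a set whose $\mu_w$-measure tends to $0$. By isolation, $S_{\be_n}^{-1}(F_v)$ coincides with $F_w$ in $B(x_n,\kappa)$. Since $F_w$ is closed and is the support of $\mu_w$, it follows that
\[
y\in F_w,\ |y-x|<\kappa/2\quad\Longrightarrow\quad y+p\in F_w .
\]
Now let $\zeta\to0$ along a sequence for which $w$ is constant, $x\to x_*$ and $p/|p|\to p_*$. Iterating the last implication and passing to the limit, we find that $F_w$ contains the segment $y+[0,\kappa/4]p_*$ for every $y\in F_w\cap B(x_*,\kappa/8)$.

Under the SSC this is impossible, as $F_w$ is totally disconnected. In the other case choose $F_\Bf\subset F_w\cap B(x_*,\kappa/8)$ and put $w'=t(\Bf)$. Since $N(F_w,\delta)\lesssim\delta^{-s}$, the projection of $F_{w'}$ along $p'=O_\Bf^{-1}p_*$ can be covered by $O(\delta^{1-s})$ balls of radius $\delta$. The same is true of the projection along $O_\bc^{-1}p'$ for each cycle $\bc$ at $w'$, because $S_\bc(F_{w'})\subset F_{w'}$. These directions span $\R^d$, so the Loomis--Whitney inequality gives
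\[
N(F_{w'},\delta)^{d-1}\lesssim\delta^{(1-s)d}.
\]
Positive content now implies $s(d-1)\leq(s-1)d$, that is $s\geq d$, a contradiction.
\end{proof}

\begin{lem}\label{copies}
Let $T$ be a similarity with $T(F_v)\subset F_u$. Then

\textup{(a)} $T(F_v)$ contains $F_\bg$ for some path $\bg$ from $u$,

\textup{(b)} $T(\pi\omega)=\pi\omega'$ for some eventually periodic $\omega\in\Sigma_v$ and $\omega'\in\Sigma_u$.
\end{lem}

\begin{proof}
Let $Y=T(F_v)$. By Lemma \ref{ac}, $\mu_u(Y)>0$. By Lemma \ref{isolated} there is $\kappa>0$ such that the points of $Y$ which are $(\kappa,2^{-j})$-isolated for infinitely many $j$ have positive measure. By the martingale convergence theorem we can choose such a point $x$, with an address along whose prefixes $\be$ we have $\PP_u(\pi^{-1}Y\mid[\be])\to1$. Let $\delta\to0$ run through the scales $2^{-j}$ at which $x$ is isolated, and let $\be$ be the prefix in $\Lambda_u(\delta)$.

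Fix $c>0$ so small that the sets $T(F_\Bf)$, $\Bf\in\Lambda_v(c\delta)$, have diameter less than $\kappa\delta/2$. Those that meet $B(x,\kappa\delta/2)$ lie in $F_\be$. For these, $S_\be^{-1}TS_\Bf$ maps $F_{t(\Bf)}$ into $F_{t(\be)}$ with ratio bounded below. By Lemma \ref{finite} the restrictions of these maps belong to a finite list which does not depend on $\delta$.

(a) Let $Z\subset F_{t(\be)}$ be the union of the images of these maps, so that
\[
Y\cap B(x,\kappa\delta/2)\subset S_\be(Z)\subset Y.
\]
Along a subsequence, $t(\be)=w$ and $Z$ are constant and $S_\be^{-1}(x)\to y\in F_w$. Then
\[
\mu_w\bigl(B(y,\kappa/4)\setminus Z\bigr)\leq1-\PP_u(\pi^{-1}Y\mid[\be])\to0 .
\]
As $Z$ is closed, it contains a neighbourhood of $y$ in $F_w$, and so contains some $F_{\bg'}$. Thus $F_{\be\bg'}\subset Y$.

(b) Take $\Bf$ to be the prefix in $\Lambda_v(c\delta)$ of a fixed address of $T^{-1}(x)$. Two of the pairs $(\be,\Bf)$ have the same terminal vertices and give the same restricted map. We may take them to be $(\be,\Bf)$ and $(\be\bc,\Bf\bc')$ with $\bc,\bc'$ cycles. Then $R=S_\be^{-1}TS_\Bf$ satisfies $RS_{\bc'}=S_\bc R$ on $F_{t(\Bf)}$. So $R$ maps the fixed point of $S_{\bc'}$ to that of $S_\bc$, which means that $T\pi(\Bf\bc'\bc'\cdots)=\pi(\be\bc\bc\cdots)$.
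\end{proof}

\section{Algebraic independence and branching vertices}\label{five}

We will use either one of the following conditions.
\begin{itemize}
\item[(A)] $d=1$, $s<1$, and the $b_e$ are algebraically independent over the field generated by the $r_e$.
\item[(B)] The $r_e$ and the coordinates of the $b_e$ are together algebraically independent over the field generated by the entries of the $O_e$.
\end{itemize}
The independence in each case fails only on a countable union of zero sets of non-zero polynomials, which is a Lebesgue null set.

\begin{lem}\label{rigid}
Suppose that $\#V\geq2$ and that \textup{(A)} or \textup{(B)} holds. Let $X\subset\Sigma_u$ be a set of eventually periodic paths whose closure contains a cylinder. Let $T$ be a similarity of ratio $\lambda$, and suppose that for each $\omega\in X$ there is an eventually periodic $\phi\omega\in\Sigma_u$ with $T(\pi\omega)=\pi(\phi\omega)$. Then the longest common prefixes $\be$ of $X$ and $\be'$ of $\phi X$ satisfy
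\[
t(\be')=t(\be)\qquad\text{and}\qquad r_{\be'}\asymp\lambda r_\be,
\]
with constants depending only on the system.
\end{lem}

\begin{proof}
For a pair $P=(\omega,\omega')$ of distinct eventually periodic paths, write $\bg_P=\omega\wedge\omega'$ and $D_P=\pi\omega-\pi\omega'$, and let $e_P,f_P$ be the two edges that follow $\bg_P$. We regard $D_P$ as a rational function of the independent parameters, with coefficients in the field named in (A) or (B). If every ratio $r_e$ is multiplied by $\rho$ then, as $\rho\to0$,
\begin{equation}\label{lead}
|D_P|=\rho^{|\bg_P|}\,r_{\bg_P}\bigl(|b_{e_P}-b_{f_P}|+O(\rho)\bigr).
\end{equation}
By Lemma \ref{forms} in case (A), and by \eqref{lead} in case (B), $D_P$ is not identically zero. So it is non-zero at the given parameters, and $\phi$ is injective.

Let $P,P_1$ be pairs from $X$, with images $P',P_1'$ under $\phi$. Since $T$ is a similarity,
\begin{equation}\label{cross}
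|D_{P'}|^2|D_{P_1}|^2=|D_{P_1'}|^2|D_P|^2 .
\end{equation}
By independence this is an identity in the parameters. As $X$ is dense in a cylinder and $\#V\geq2$, for every $P$ there is a $P_1$ with a different branching vertex. We claim that
\begin{equation}\label{pairs}
t(\bg_{P'})=t(\bg_P)\qquad\text{and}\qquad r_{\bg_{P'}}\asymp\lambda r_{\bg_P}.
\end{equation}

\emph{Case} (A). Choose $P_1$ as just described. By Lemma \ref{forms} the linear forms $D_P$ and $D_{P_1}$ are not proportional. Unique factorisation in \eqref{cross} then shows that $D_{P'}$ is a constant multiple of $D_P$. Evaluation at the given $b$ shows that the constant is $\pm\lambda$. Now \eqref{pairs} follows from Lemma \ref{forms}.

\emph{Case} (B). Substituting \eqref{lead} into \eqref{cross} shows that $|\bg_{P'}|-|\bg_P|$ is an integer $k$ independent of $P$, and that
\[
r_{\bg_{P'}}r_{\bg_{P_1}}|b_{e_{P'}}-b_{f_{P'}}|\,|b_{e_{P_1}}-b_{f_{P_1}}|
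=r_{\bg_{P_1'}}r_{\bg_P}|b_{e_{P_1'}}-b_{f_{P_1'}}|\,|b_{e_P}-b_{f_P}|
\]
for all $b$. Choose $P_1$ with a different branching vertex from $P$, and choose $b$ so that $b_{e_P}=b_{f_P}$ is the only coincidence among the $b_e$. This gives $\{e_{P'},f_{P'}\}=\{e_P,f_P\}$, so the branching vertices agree. The displayed identity then shows that $r_{\bg_{P'}}/r_{\bg_P}$ is a number $\lambda'$ independent of $P$.

It remains to see that $\lambda'=\lambda$. Let $X$ be dense in $[\bg]$. For each path $\Bf$ extending $\bg$, the longest common prefix $\Bf'$ of $\phi(X\cap[\Bf])$ has length $|\Bf|+k$ and terminal vertex $t(\Bf)$. The paths $(\Bf e)'$, $e\in E_{t(\Bf)}$, are distinct extensions of $\Bf'$ by one edge, so they are all such extensions. By induction $\phi(X\cap[\bg])$ is dense in $[\bg']$. Hence $T(F_\bg)=F_{\bg'}$, and comparing diameters gives $\lambda=r_{\bg'}/r_\bg=\lambda'$. This proves \eqref{pairs}.

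Since $r_\be=\max_Pr_{\bg_P}$ and $r_{\be'}=\max_Pr_{\bg_{P'}}$, we obtain $r_{\be'}\asymp\lambda r_\be$. To identify the vertex, colour each pair in $X$ by its branching vertex, as in the symbolic ultrametrics of B\"ocker and Dress \cite{BD}. Divide $X$ into classes according to the edge that follows $\be$. There are at least two classes, and all pairs from different classes have colour $t(\be)$. So $t(\be)$ is the only colour whose pairs form a connected graph on $X$. The same description applies to $t(\be')$ and $\phi X$, and $\phi$ preserves colours.
\end{proof}

\section{Attractors that cannot be generated with fewer vertices}\label{six}

We now combine Sections \ref{four} and \ref{five}. The idea is that each vertex of a competing IFS can be labelled with at most one vertex of the original graph, and that every cycle must carry a label.

\begin{thm}\label{criterion}
If a directed graph IFS is regular and satisfies \textup{(A)} or \textup{(B)}, then $\nu(F_u)=\tau_u$ for every $u\in V$.
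\end{thm}

\begin{proof}
Suppose that $R\subset V$ contains $u$ and meets every cycle. There are finitely many non-empty paths from $R$ to $R$ with no intermediate vertex in $R$, and every infinite path from $R$ begins with one of them. Using these paths as edges gives an IFS with vertex set $R$ and attractors $(F_v)_{v\in R}$. So $\nu(F_u)\leq\tau_u$ for all parameters. For $\tau_u=1$ this is \cite[Lemma 5.1]{Bo}.

For the converse we may assume $\#V\geq2$. Let a second IFS have vertex set $W$ and attractors $K_w$, with $K_{w_0}=F_u$. Discard the vertices that cannot be reached from $w_0$. For each remaining $w$ fix a path from $w_0$ to $w$, empty if $w=w_0$, and let $L_w\subset F_u$ be the corresponding similar copy of $K_w$. Stopping the paths of the second system at scale $\delta$ shows that, for each $\delta\in(0,1)$,
\begin{equation}\label{cover}
F_u\text{ is a finite union of sets }T(L_w),\text{ with }T\text{ a similarity of ratio}\asymp\delta .
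\end{equation}
Here and below, constants may depend on both systems but not on $\delta$.

Let $X_w\subset\Sigma_u$ be the union of the cylinders $[\bg]$ for which $F_\bg\subset L_w$. If $X_w\neq\emptyset$, let $\be_w$ be its longest common prefix. Put
\[
R=\{t(\be_w):X_w\neq\emptyset\}.
\]
Then $\#R\leq\#W$, and $u\in R$ because $X_{w_0}=\Sigma_u$. It is enough to show that $R$ meets every cycle $\bc$.

Let $\Bf_0$ be a path from $u$ to $i(\bc)$. Take a small $\delta$ and let $\Bf=\Bf_0\bc\cdots\bc$, with so many copies of $\bc$ that $r_\Bf<\delta^2$. By \eqref{cover}, finitely many closed sets $\pi^{-1}T(L_w)$ cover $[\Bf]$, so one of them contains a cylinder $[\Bf']\subset[\Bf]$. Fix this $T$ and $w$. The similarity $T^{-1}S_{\Bf'}$ maps $F_{t(\Bf')}$ into $L_w\subset F_u$. By Lemma \ref{copies}(a) its image contains some $F_\bg$. Thus
\begin{equation}\label{inside}
[\bg]\subset X_w\qquad\text{and}\qquad T(F_\bg)\subset F_\Bf .
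\end{equation}

For each cylinder $[\bg']\subset X_w$, the similarity $TS_{\bg'}$ maps $F_{t(\bg')}$ into $F_u$. So Lemma \ref{copies}(b) provides a dense subset $X$ of $X_w$ and a map $\phi$ as in Lemma \ref{rigid}. The longest common prefix of $X$ is $\be_w$. Hence the longest common prefix $\be'$ of $\phi X$ satisfies
\[
t(\be')=t(\be_w)\in R\qquad\text{and}\qquad r_{\be'}\asymp\delta .
\]
By density $T(\pi X_w)\subset F_{\be'}$. Together with \eqref{inside} this gives $T(F_\bg)\subset F_{\be'}\cap F_\Bf$.

By Lemma \ref{ac} the set $T(F_\bg)$ has positive $\mu_u$-measure, so by Lemma \ref{isolated} it contains a point with a unique address. Therefore one of $\be'$ and $\Bf$ is a prefix of the other. For small $\delta$ we have $r_\Bf<r_{\be'}<r_{\Bf_0}$, so $\be'$ is a prefix of $\Bf$ which is longer than $\Bf_0$. Thus the vertex $t(\be')\in R$ lies on $\bc$.
\end{proof}

The next theorem is our main result.

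\begin{thm}\label{main}
Let $d\geq1$ and take any strongly connected directed graph with at least two edges leaving each vertex. For almost all parameters $(r_e,O_e,b_e)_{e\in E}$ with $s<d$,
\[
\nu(F_u)=\tau_u\qquad\text{for every }u\in V.
\]
More precisely, for every irreducible choice of $(O_e)$ this holds for Lebesgue almost all $(r_e,b_e)$ with $s<d$. For these parameters, $F_u$ is the attractor of a standard IFS, overlapping or not, if and only if every cycle passes through $u$.
\end{thm}

\begin{proof}
For irreducible $(O_e)$, almost all such systems are regular by Theorem \ref{contentd}, and almost all satisfy (B). Apply Theorem \ref{criterion} and Lemma \ref{irr}(a).
\end{proof}

On the line the ratios may be prescribed, and in particular they may all be equal.

\begin{thm}\label{line}
Let $d=1$ and fix any ratios $r_e$ and signs $O_e$.

\textup{(a)} If $s<1$ then, for Lebesgue almost all $b$, $\nu(F_u)=\tau_u$ for every $u$.

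\textup{(b)} If $s>1$ then, for a non-empty open set of $b$, every $F_u$ is an interval and so $\nu(F_u)=1$.
\end{thm}

\begin{proof}
(a) Almost all $b$ satisfy (A), so this follows from Theorems \ref{content1} and \ref{criterion}.

(b) Put $\ell_v=h_v^{1/s}$ and $I_v=[0,\ell_v]$. The $s$th powers of the numbers $r_e\ell_{t(e)}/\ell_v$, $e\in E_v$, add up to $1$. So each of these numbers is less than $1$ and their sum is greater than $1$. We can therefore choose $b$ so that the intervals $S_e(I_{t(e)})$, $e\in E_v$, lie in $I_v$ and their interiors cover the interior of $I_v$. Then $F_v=I_v$.

The convex hulls $J_v$ of the attractors depend continuously on $b$. So for nearby $b$ the union $\bigcup_{e\in E_v}S_e(J_{t(e)})$ is still connected, and hence equals $J_v$. By the uniqueness of attractors, $F_v=J_v$.
\end{proof}

When a separation condition is available, Theorem \ref{criterion} gives an explicit criterion, and with it the hierarchy anticipated in \cite{BF}.

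\begin{cor}\label{hier}
\textup{(a)} Suppose that \textup{(A)} or \textup{(B)} holds. If the system satisfies the SSC, or is irreducible and satisfies the open set condition with $s<d$, then $\nu(F_u)=\tau_u$ for every $u$.

\textup{(b)} For all $n,d\geq1$ there is an $n$-vertex IFS on $\R^d$, satisfying the SSC, none of whose attractors is an attractor of an IFS with fewer than $n$ vertices.
\end{cor}

\begin{proof}
The systems in (a) are regular. For (b), take a directed cycle through $n$ vertices and add a loop at each vertex, so that $\tau_u=n$. The SSC holds on a non-empty open set of parameters, and (B) holds almost everywhere.
\end{proof}

The bound $d$ in Theorem \ref{main} cannot be raised in any dimension. Put $2^d$ loops at $u$, with ratios slightly greater than $\frac12$, such that the interiors of the images of a closed cube $I$ cover $I$. The attractor $K$ of these loops contains $I$. Add a second vertex $v$ with a loop, an edge to $u$, and an edge $e$ from $u$. Give these three edges small ratios and arrange that $S_e(F_v)$ lies in the interior of $I$. Then $F_u=K$, so $\nu(F_u)=1$ although $\tau_u=2$. All these conditions are open, and $s$ can be made as close to $d$ as we like.

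We have not settled the case $s=1$ of Theorem \ref{line}, nor that of overlapping systems whose orthogonal parts belong to the null set of reducible choices. Also, conditions (A) and (B) do not apply to individual systems with rational parameters, such as the example in \cite{BF}.

We end with a specific example. Let $p_1,\dots,p_{2n}$ be distinct primes and let $M$ be a large integer. Consider the $n$-vertex IFS on $\R$ whose attractors satisfy
\[
F_j=\Bigl(\frac13F_j+\frac{\exp\sqrt{p_j}}{M}\Bigr)\cup\Bigl(\frac13F_{j+1}+\frac23+\frac{\exp\sqrt{p_{n+j}}}{M}\Bigr),\qquad1\leq j\leq n,
\]
where $F_{n+1}=F_1$. Here $s=\log2/\log3$. As $M\to\infty$ each $F_j$ tends to the middle third Cantor set, so the SSC holds for large $M$. Condition (A) holds by the Lindemann--Weierstrass theorem. By Corollary \ref{hier}(a), each of these small perturbations of the Cantor set needs exactly $n$ vertices.

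\end{document}
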